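# Internal-wave billiards in three-dimensional polygonal channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rays of internal waves in a horizontal channel whose cross-section is a polygon. Experiments and simulations suggest that an oblique ray turns towards a cross-section and ends there on a planar wave attractor, although exceptional rays run along the channel forever. We prove that, for every polygon and every non-critical frequency, almost every ray has unbounded wavenumber. The only exception is an explicit class of polygons that behave like upright rectangles. It follows that almost every ray is trapped whenever the planar dynamics is hyperbolic. For convex cross-sections we describe the three-dimensional motion in three planar regimes: (1) with an attractor, almost every ray converges to a copy of it; (2) when all planar trajectories are periodic, almost every ray is recurrent; (3) when none is periodic, no ray is trapped. In the trapezoidal channel, regime (1) holds for almost all parameters.

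## 1 Introduction

In a uniformly stratified fluid, a wave of given frequency travels at a fixed angle $\theta$ with the vertical. Reflection at a sloping wall preserves this angle and therefore changes the wavenumber. In a two-dimensional container, repeated reflections can focus all rays on a closed trajectory, called a *wave attractor* [ML, MBSL].

The planar dynamics reduces to a circle homeomorphism [NT]. Lenci, Bonanno and Cristadoro [LBC] showed that in a rectangular trapezoid there are three possibilities: a global attractor, periodicity of all trajectories, or minimality. They also proved that the first occurs for almost all parameters. The corresponding planar wave equation is studied in [DWZ, CL].

Real containers are three-dimensional. A ray then has a free azimuth, which changes at each oblique reflection [M]. The basic example, in the laboratory and in simulations, is a channel with trapezoidal cross-section [MM, PEMSD, PMD]. There one observes *trapping*: the ray becomes perpendicular to the axis of the channel, stops advancing, and approaches the planar attractor of one cross-section. One also finds *whispering-gallery* rays, which keep a bounded wavenumber and are never trapped [DM, PMD].

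It is not hard to see that rays starting close to a planar attractor are trapped. The difficulty is global. The dynamics preserves a smooth measure, so the whispering-gallery rays might fill a set of positive measure, as elliptic islands do in other conservative systems. To our knowledge this had not been excluded for any polygonal channel with an attractor.

Our main result, Theorem 2.1, excludes it in all polygonal channels:

> *Let the cross-section be any polygon, and let $\theta$ be any angle for which no wall is critical. Unless all sides are parallel to two conjugate directions, almost every ray has unbounded wavenumber.*

If at least one side is slanted, the exception concerns at most one value of $\theta$. The theorem needs no convexity, no arithmetic condition and no assumption on the planar dynamics.

Theorem 2.4 deduces that almost every ray is trapped, at an exponential rate, whenever the planar billiard is hyperbolic. For convex cross-sections, Theorem 3.1 gives a three-dimensional counterpart of the trichotomy of [LBC]:

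1. If the planar billiard has periodic orbits, and they avoid the non-absorbing vertices, almost every ray is trapped by a planar attractor.
2. If all planar trajectories are periodic, almost every ray is recurrent and is not trapped. Apart from the exception above, its wavenumber is unbounded but does not tend to infinity.
3. If no planar trajectory is periodic, no ray is trapped.

Thus, with countably many exceptional frequencies, almost every ray is trapped exactly when the cross-section has a periodic orbit. In the trapezoidal channel this happens for almost all parameters (Corollary 3.2).

The proof views the ray as a billiard trajectory in the Minkowski plane; see [KT] for such billiards. An energy identity bounds velocity averages of the derivative across the flow by the product of the derivatives along and across it. A logarithmic cutoff, on very long and thin rectangles, then makes this product small for approximations of any bounded invariant set.

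The identity is a Lorentzian relative of those of Guillemin and Kazhdan [GK]. Energy methods on singular flat surfaces go back to Forni [F]. The Euclidean analogue of our problem is the ergodicity of polygonal billiards, known for rational polygons from [KMS]. We recall that a 2026 preprint [O] treats irrational triangles by estimating gradients of the angular Fourier coefficients of an invariant function. We cite it from memory and use no result from it, but it should be credited with that general strategy.

Section 2 treats arbitrary polygons, and Section 3 treats convex polygons and the trapezoid. The proof for regime 3 is in Appendix A.

## 2 Reduction to two-dimensional dynamics

Let $\Omega$ be a polygon in the vertical $(x,z)$-plane. By this we mean a bounded connected open set whose boundary consists of finitely many disjoint simple closed polygonal curves. The channel is $\Omega\times\mathbb R$, with coordinate $y$ along its axis.

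Fix $\theta\in(0,\pi/2)$ and stretch $z$ by the factor $\tan\theta$. The admissible velocities then satisfy $v_x^2+v_y^2=v_z^2$. We always assume that $\theta$ is *non-critical*, meaning that no side of $\Omega$ is parallel to one of the lines $x=\pm z$. This discards finitely many angles.

For a planar vector $v=(v_x,v_z)$ put
$$v_\pm=v_z\pm v_x,\qquad |v|=\max(|v_+|,|v_-|).$$
For a side $e$ with unit tangent $\tau_e$, put $\lambda_e=(\tau_e)_+/(\tau_e)_-$, a nonzero real number.

At the wall $e\times\mathbb R$, the reflection rule [LBC, §1] keeps $v_y$, keeps the velocity on the cone, and reverses its normal component. The resulting map on $v$ is
$$R_e(v_+,v_-)=(\lambda_e v_-,\ \lambda_e^{-1}v_+). \tag{2.1}$$
Indeed, $R_e$ fixes $\tau_e$, has determinant $-1$, and preserves $v_+v_-=v_y^2$. The only other solution is $-v$, which the rule excludes.

Trajectories with $v_y=0$ are called *planar*. For the others, which we call *rays*, we normalize $v_y=1$. Time is then the coordinate $y$, and
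$$v=\pm(\sinh\varphi,\cosh\varphi),\qquad |v|=e^{|\varphi|}.$$
The wave vector along a ray is a constant multiple of $(v_x,v_y,-v_z)$, so we call $|v|$ the *wavenumber*. The angle between the ray and the cross-section is comparable to $1/|v|$.

A ray is described by its reflection points $p_n\in e_n$, its outgoing velocities $v_n$, and its flight times $t_n$, where $p_{n+1}=p_n+t_nv_n$. We write $\kappa_n=|v_n|$. The map $\Phi:(p_n,v_n)\mapsto(p_{n+1},v_{n+1})$ preserves the measure
$$d\mu=|\tau_e\times v|\,dp\,d\varphi ,$$
because $R_e$ preserves $|\tau_e\times v|$ and $d\varphi$. Each set $\{\kappa_0\le K\}$ has finite measure. We discard the null set of rays that hit a vertex, so all rays are defined for $n\in\mathbb Z$. By (2.1), the ratios $\kappa_{n+1}/\kappa_n$ are bounded above and below.

A ray is *trapped* if $\sum_{n\ge0}t_n<\infty$, that is, if its coordinate $y$ converges to a limit $y_\infty$.

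We say that $\Omega$ is *$\theta$-rectangular* if $|\lambda_e|$ is the same for all sides. In the unstretched coordinates, this means one of two things. Either all sides are horizontal or vertical, or they take two directions whose slopes $dx/dz$ have product $\tan^2\theta$. In this case $R_eR_{e'}=\pm\mathrm{Id}$ for all $e,e'$, so every ray has bounded wavenumber.

**Theorem 2.1.** *If $\Omega$ is not $\theta$-rectangular, then $\sup_{n\ge0}\kappa_n=\infty$ for $\mu$-almost every ray.*

We begin by unfolding the billiard. For $\epsilon\in\{\pm1\}^2$, let $\Omega_\epsilon$ be the image of $\Omega$ under $(x,z)\mapsto(\epsilon_1x,\epsilon_2z)$. Glue the side $e$ of $\Omega_\epsilon$ to the side $e$ of $\Omega_{\epsilon'}$, where
$$\epsilon'=(-\epsilon_1,\epsilon_2)\ \text{ if }\lambda_e>0,\qquad \epsilon'=(\epsilon_1,-\epsilon_2)\ \text{ if }\lambda_e<0 .$$
Extend the gluing across the side by the affine map with linear part $\epsilon'R_e\epsilon$. By (2.1), this linear map acts on the vectors $(\sinh\varphi,\cosh\varphi)$ by
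$$\varphi\longmapsto\varphi-\epsilon_1\epsilon_2\log|\lambda_e| . \tag{2.2}$$

Remove the vertices from the glued surface, and let $\mathcal N$ be the bundle of the vectors $(\sinh\varphi,\cosh\varphi)$ over what remains. It has local coordinates $(x,z,\varphi)$, and the coordinate changes translate $\varphi$. Hence translation in $\varphi$, the volume $dx\,dz\,d\varphi$, and the vector fields
$$X=\sinh\varphi\,\partial_x+\cosh\varphi\,\partial_z,\qquad Y=\cosh\varphi\,\partial_x+\sinh\varphi\,\partial_z$$
are globally defined. The fields $X$ and $Y$ commute and preserve volume. Their flows $X_t$ and $Y_s$ are only partially defined, and $X_t$ is a double cover of the billiard flow.

The *level* of a point of $\mathcal N$ is the value of $|\varphi|$ in the copy $\Omega_\epsilon$ that contains it. On a side we take the larger of the two values. Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathcal N)$, and $*$ denotes convolution in $\varphi$.

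**Lemma 2.2.** *For every real $\chi\in C_c^\infty(\mathbb R)$ there is a constant $C_\chi$ with the following property. If $u$ is real and compactly supported in $\mathcal N$, and $u,Xu,Yu\in L^2$, then*
$$\|\chi*Yu\|^2\le C_\chi\big(\|Xu\|^2+\|Xu\|\,\|Yu\|\big).$$

PROOF. The hypothesis says that $\partial_xu$ and $\partial_zu$ are square integrable in charts. By mollification we may assume that $u$ is smooth.

Put $a=Xu$ and $b=Yu$, and let a superscript $h$ denote the translation $\varphi\mapsto\varphi+h$. The addition formulas give
$$X(u^h)=a^h\cosh h-b^h\sinh h,\qquad Y(u^h)=b^h\cosh h-a^h\sinh h .$$
Since $X$ and $Y$ commute and preserve volume, $\langle Xu,Y(u^h)\rangle=\langle Yu,X(u^h)\rangle$. For $h\neq0$ this reads
$$\langle b,b^h\rangle=\langle a,a^h\rangle+\coth h\,\big(\langle b,a^h\rangle-\langle b,a^{-h}\rangle\big).$$
Multiply by the even function $k(h)=\int\chi(t)\chi(t+h)\,dt$ and integrate in $h$:
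$$\|\chi*b\|^2=\|\chi*a\|^2+2\Big\langle b,\ \mathrm{p.v.}\!\int k(h)\coth h\;a^h\,dh\Big\rangle .$$
The kernel $k(h)\coth h$ differs from $k(0)h^{-1}\mathbf 1_{|h|<1}$ by an integrable function. It therefore defines a bounded operator on $L^2(\mathbb R)$, and the lemma follows. Q.E.D.

Let $A_K$ be the set of points of $\mathcal N$ whose $X$-orbit is defined for all times and stays at level at most $K$. It is an invariant Borel set of finite volume.

**Lemma 2.3.** *There are compactly supported functions $u_j$, with $Xu_j,Yu_j\in L^2$, such that*
$$u_j\to\mathbf 1_{A_K}\ \text{in }L^2,\qquad \|Xu_j\|\to0,\qquad \|Xu_j\|\,\|Yu_j\|\to0 .$$

PROOF. Write $A=A_K$ and $f=\mathbf 1_A$. The construction uses a large integer $\Lambda$ and a small number $\ell>0$. Implied constants depend only on $\Omega$, $\theta$ and $K$.

*Step 1: an anisotropic distance to the singularities.* Put
$$r_0=2^{-2\Lambda},\qquad K'=K+1+\max_e\big|\log|\lambda_e|\big| .$$
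For $w\in\mathcal N$, let $D(w)$ be the distance from its projection in $\overline\Omega$ to the set of vertices. The set
$$U=\{\text{level}<K',\ D>r_0\ell\}$$
is open and has compact closure in $\mathcal N$.

Call $w$ *$r$-clear* if there is a smooth map
$$F:\{|t|\le r/\ell,\ |s|\le r\ell\}\to U,\qquad F(0,0)=w,\quad \partial_tF=X,\quad \partial_sF=Y .$$
Let $\rho(w)$ be the supremum of the $r\in[0,1]$ for which $w$ is $r$-clear, and let $\rho(w)=0$ if there is none. The sets $\{\rho>r\}$ are open. Moving the centre of the rectangle shows that $\rho$ is Lipschitz along the orbits of $X$ and $Y$, with
$$|X\rho|\le\ell,\qquad |Y\rho|\le1/\ell . \tag{2.3}$$

*Step 2: few points of $A$ are close to the singularities.* We claim that
$$\mathrm{vol}\{w\in A:\rho(w)<r\}\lesssim r^2\qquad (r_0\le r\le1). \tag{2.4}$$

There is $c>0$ such that the disc of radius $cD(w)$ about the projection of $w$ meets at most one side of $\Omega$. A $Y$-orbit projects to a broken line, which cannot reflect on the same side twice in a row. So, while it stays in that disc, it reflects at most once. If it starts at level at most $K$, its level remains below $K'$ and its speed remains bounded.

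Consequently there is $C_1$ with the following property. If $w$ has level at most $K$ and $D(w)\ge C_1r\ell$, then $Y_sw$ is defined and lies in $U$ for $|s|\le r\ell$.

Now let $w\in A$. If $D(X_tw)\ge C_1r\ell$ for all $|t|\le r/\ell$, then $F(t,s)=Y_sX_tw$ shows that $w$ is $r$-clear. Otherwise the orbit of $w$, whose speed is bounded, spends a time $\gtrsim r\ell$ in the set
$$G=\{\text{level}\le K,\ D\le2C_1r\ell\}$$
during the interval $|t|\le2r/\ell$. We have $\mathrm{vol}\,G\lesssim(r\ell)^2$. Since the flow preserves volume, the set of such $w$ has volume
$$\lesssim (r\ell)^{-1}\,(r/\ell)\,(r\ell)^2=r^2 .$$
This proves (2.4).

*Step 3: smoothing across the flow.* Take $\eta\in C_c^\infty(-1,1)$ with $\eta\ge0$ and $\int\eta=1$. On the open set $\{\rho>2r_0\}$ define
$$g(w)=\int\eta(s)\,f(Y_{sr_0\ell}\,w)\,ds .$$
The two flows commute on clear rectangles and $f$ is invariant, so $Xg=0$.

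Let $\omega(\ell)$ be the supremum over $|s|\le\ell$ of the $L^2$ norm of $f\circ Y_s-f$, taken over the set where $Y_s$ is defined. Then $\omega(\ell)\to0$ as $\ell\to0$. Indeed, this is clear for functions in $C_c(\mathcal N)$, and it extends to $f$ because $Y_s$ preserves volume. Since $\int\eta'=0$, on $\{\rho>2r_0\}$ we have
$$\|g-f\|\le\omega(\ell),\qquad \|Yg\|\lesssim\frac{\omega(\ell)}{r_0\ell}. \tag{2.5}$$
Moreover $0\le g\le1$, and the displacement $Y_{sr_0\ell}$ changes $\rho$ by at most $r_0$. So (2.4) gives
$$\int_{\{2r_0<\rho<r\}}g^2\lesssim r^2\qquad(2r_0<r\le1/2). \tag{2.6}$$

*Step 4: the cutoff.* Put $r_1=2^{\Lambda}\cdot4r_0=2^{2-\Lambda}$, and define
$$\psi(r)=\begin{cases}0,& r\le4r_0,\\[2pt] \dfrac{\log(r/4r_0)}{\Lambda\log2},&4r_0\le r\le r_1,\\[6pt] 1,& r\ge r_1.\end{cases}$$
Let $u=\psi(\rho)\,g$, extended by zero. This function vanishes outside $U$ and is Lipschitz along the orbits of $X$ and $Y$.

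The interval $[4r_0,r_1]$ consists of $\Lambda$ dyadic intervals. By (2.6), each contributes $\lesssim\Lambda^{-2}$ to $\|\psi'(\rho)g\|^2$. Hence $\|\psi'(\rho)g\|\lesssim\Lambda^{-1/2}$. Together with (2.3)–(2.5), this yields
$$\|Xu\|\lesssim\ell\,\Lambda^{-1/2},\qquad \|Yu\|\lesssim\ell^{-1}\Big(\Lambda^{-1/2}+\frac{\omega(\ell)}{r_0}\Big),\qquad \|u-f\|\lesssim\omega(\ell)+r_1 .$$
For each $\Lambda$, choose $\ell<1$ so small that $\omega(\ell)\le r_0\Lambda^{-1/2}$. Then $\|Xu\|\,\|Yu\|\lesssim1/\Lambda$. Letting $\Lambda\to\infty$ completes the proof. Q.E.D.

PROOF OF THEOREM 2.1. Let $f=\mathbf 1_{A_K}$. Lemmas 2.2 and 2.3 give $\chi*Yu_j\to0$ in $L^2$ for every $\chi$, so $Yf=0$ as a distribution. Also $Xf=0$. Therefore $\partial_xf=\partial_zf=0$ in every chart, including the charts that straddle a side.

It follows that, over $\Omega_\epsilon$, the function $f$ equals a function $f_\epsilon(\varphi)$ almost everywhere, and that these four functions match under (2.2).

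Choose two sides with $|\lambda_e|\ne|\lambda_{e'}|$. Crossing $e,e',e,e'$ in turn leads from $\Omega_\epsilon$ back to $\Omega_\epsilon$, and changes $\varphi$ by $\pm2\log|\lambda_e/\lambda_{e'}|\ne0$. So $f_\epsilon$ is periodic. It vanishes for $|\varphi|>K$, hence it vanishes almost everywhere. Thus $\mathrm{vol}\,A_K=0$.

Finally, let $B$ be the set of initial conditions with $\kappa_n\le e^K$ for all $n\ge0$. It has finite measure and $\Phi(B)\subset B$, so it is invariant up to a null set. By Poincaré recurrence, the sum of the flight times diverges in both time directions for almost every point of $B$. The corresponding rays therefore lift to orbits in $A_K$. This gives $\int_Bt_0\,d\mu=0$, and so $\mu(B)=0$. Q.E.D.

We now pass from unbounded wavenumber to trapping. For this we need planar trajectories that may go through vertices.

A *generalized planar trajectory* is a sequence $(p_n,e_n,v_n)_{n\in\mathbb Z}$ with the following properties.

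- The point $p_n$ lies on the closed side $e_n$.
- The vector $v_n\ne0$ is parallel to one of the lines $x=\pm z$ and points to the inner side of $e_n$.
- We have $p_{n+1}=p_n+t_nv_n$ with $t_n\ge0$, and the chord $[p_n,p_{n+1}]$ lies in $\overline\Omega$. The value $t_n=0$ is allowed only at a convex vertex.
- We have $v_{n+1}=R_{e_{n+1}}v_n$.

We say that $\theta$ is *hyperbolic* for $\Omega$ if $\sup_{n\in\mathbb Z}|v_n|=\infty$ for every generalized planar trajectory. This is a condition on the planar billiard alone, modelled on Mañé's quasi-Anosov condition [Ma].

The *planar attractor* $\mathcal A\subset\overline\Omega$ is the union of the chords of those generalized planar trajectories for which $|v_n|\to0$ as $n\to-\infty$.

**Theorem 2.4.** *Let $\theta$ be hyperbolic for $\Omega$. Then there is $\sigma>1$ such that almost every ray satisfies $\kappa_n\ge c\,\sigma^n$ for $n\ge0$, with $c>0$ depending on the ray. Such a ray is trapped and accumulates only on $\mathcal A\times\{y_\infty\}$.*

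PROOF. Consider a sequence of rays with $\kappa_0\to\infty$, and divide their velocities by $\kappa_0$. Since the ratios $\kappa_{n+1}/\kappa_n$ are bounded above and below, a subsequence converges, for each $n$, to a generalized planar trajectory. The limiting velocities remain transverse to the sides because $\theta$ is non-critical.

It follows that there are $N$ and $K$ such that, along every ray,
$$\kappa_n\ge K\quad\Longrightarrow\quad\max_{|i|\le N}\kappa_{n+i}\ge2\kappa_n . \tag{2.7}$$
Otherwise we would obtain a limit with $|v_i|\le2|v_0|$ for all $i$, against hyperbolicity.

Hyperbolicity also implies that $\Omega$ is not $\theta$-rectangular. By Theorem 2.1, almost every ray has $\sup_{n\ge0}\kappa_n=\infty$. For such a ray, choose $n_0$ with $\kappa_{n_0}\ge K$ and $\kappa_{n_0}\ge\kappa_n$ for $n_0-N\le n\le n_0$.

By (2.7), the maximum of $\kappa_n$ over $n_0<n\le n_0+N$ is at least $2\kappa_{n_0}$. An index $n_1$ where it is attained has the same two properties as $n_0$. Iterating, we obtain
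$$\kappa_n\gtrsim2^{(n-m)/N}\kappa_m\qquad(n\ge m\ge n_0). \tag{2.8}$$

Since $t_n\lesssim1/\kappa_n$, the ray is trapped. By the compactness statement above, any accumulation point of its chords lies on a limiting generalized planar trajectory. By (2.8), that trajectory satisfies $|v_{-i}|\lesssim2^{-i/N}|v_0|$ for $i\ge0$, so it lies in $\mathcal A$. Q.E.D.

## 3 Convex channels and the trapezoid

Let $\Omega$ now be convex. Let $\gamma_\pm$ be the involutions of $\partial\Omega$ that exchange the endpoints of the chords parallel to $x=\pm z$. The map $T=\gamma_-\circ\gamma_+$ is an orientation-preserving, piecewise affine circle homeomorphism [NT]. A vertex is called *absorbing* if both involutions fix it. The fixed points of $T$ are exactly the absorbing vertices.

The points $p_n$ of a generalized planar trajectory are obtained by applying $\gamma_+$ and $\gamma_-$ alternately. This remains true when $t_n=0$, since the line through $p_n$ with direction $v_n$ then supports $\Omega$.

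Along a planar trajectory that avoids the vertices, the flux of a parallel beam is conserved:
$$|\tau_{e_n}\times v_n|\;\Big|\frac{dp_n}{dp_0}\Big|=|\tau_{e_0}\times v_0| . \tag{3.1}$$
So the wavenumber is comparable to the inverse of the derivative of the boundary map.

**Theorem 3.1.** *Let $\Omega$ be a convex polygon.*

1. *Suppose that $T$ has periodic points and that every periodic vertex is absorbing. Then $\theta$ is hyperbolic, and $\mathcal A$ is a finite union of closed planar trajectories or of absorbing vertices. Almost every ray is trapped, as in Theorem 2.4.*
2. *Suppose that $T^q=\mathrm{Id}$ for some $q\ge1$. Then $\Phi$ is conservative, and almost every ray is not trapped. If $\Omega$ is not $\theta$-rectangular, almost every ray satisfies*
$$\liminf_{n\to\infty}\kappa_n<\infty=\limsup_{n\to\infty}\kappa_n .$$
3. *Suppose that $T$ has no periodic points. Then no ray is trapped.*

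*For all but countably many $\theta$, either case 1 or case 3 occurs.*

PROOF. *Case 1.* The two sides $e,e'$ at an absorbing vertex lie in the same quadrant cut out by the lines $x=\pm z$. So $\lambda_e/\lambda_{e'}$ is positive and different from $1$. The one-sided slopes of $T$ at the vertex are $(\lambda_e/\lambda_{e'})^{\pm1}$. A generalized trajectory that stays at the vertex has its velocity multiplied by one of these two numbers every two steps.

Any other periodic point, say of period $q$, lies on a closed trajectory that avoids the vertices. Its multiplier is not $1$. Otherwise it would lie in a maximal arc of periodic points, and the trajectory of an endpoint of that arc would contain a vertex; if the arc were the whole circle, all vertices would be periodic. Either way there would be a non-absorbing periodic vertex.

So there are finitely many periodic points. Every other orbit meets the vertices only finitely many times, and converges geometrically to a periodic orbit in each time direction. By (3.1), $|v_n|\to\infty$ as $n\to\pm\infty$ along such an orbit. Along a periodic orbit, $|v_n|$ tends to infinity in one time direction and to zero in the other.

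Hence $\theta$ is hyperbolic and $\mathcal A$ is as described. Theorem 2.4 applies.

*Case 2.* Let $V$ be the finite set of boundary points whose planar trajectory meets a vertex. When $\kappa_0$ is large, the direction of $v_0$ makes an angle $O(\kappa_0^{-2})$ with one of the lines $x=\pm z$.

If moreover $\mathrm{dist}(p_0,V)\ge C\kappa_0^{-2}$, with $C$ a large constant, the ray hits the same first $2q$ sides as the planar trajectory from $p_0$ in that direction. By (2.1), the larger component of its velocity is multiplied by the same factors as the planar velocity. Since $T^q=\mathrm{Id}$, formula (3.1) gives $\kappa_{2q}=\kappa_0$.

Put $I=\min(\kappa_0,\dots,\kappa_{2q-1})$. The sets $\{I\le K\}$ have finite measure and exhaust the phase space. Consider the exit set
$$E_K=\{I\le K<I\circ\Phi\}.$$
On $E_K$ we have $\kappa_0\le K<\kappa_1$ and $\kappa_{2q}\ne\kappa_0$. For large $K$, therefore, $\kappa_0$ is comparable to $K$ and $\mathrm{dist}(p_0,V)\lesssim K^{-2}$. The density of $\mu$ there is $\lesssim K$, and $\varphi$ ranges over a set of bounded length. Thus $\mu(E_K)\lesssim1/K$.

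Let $W\subset\{I\le K_0\}$ be a wandering set, and let $K\ge K_0$. Almost every point of $W$ eventually leaves $\{I\le K\}$, because that set has finite measure. Send such a point to the first point of its orbit that lies in $E_K$. This map preserves measure, and it is injective because $W$ is wandering. So $\mu(W)\lesssim1/K$ for all large $K$, and $\mu(W)=0$.

Hence $\Phi$ is conservative. Recurrence gives $\sum t_n=\infty$ and $\liminf\kappa_n<\infty$ almost everywhere. The last assertion follows from Theorem 2.1.

*Case 3* is proved in Appendix A.

*Exceptional angles.* If there is an absorbing vertex, we are in case 1. Otherwise, work in the unstretched coordinates, on an interval of non-critical angles.

As $\theta$ increases, the two families of chords rotate in opposite senses. Since $\gamma_-$ reverses orientation, a continuous lift $\widetilde T_\theta$ is strictly monotone in $\theta$ at every point. For a lifted vertex $p$, an integer $q\ge1$ and a deck translation $j$, the equation $\widetilde T_\theta^{\,q}(p)=p+j$ therefore has at most one solution $\theta$. So only countably many angles have a non-absorbing periodic vertex. Q.E.D.

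Consider now the rectangular trapezoids of [LBC]. They have height $1/2$, a shorter base of fixed length, and a slanted leg making an angle $\alpha$ with the vertical.

**Corollary 3.2.** *For Lebesgue-almost every $(\alpha,\theta)\in(0,\pi/2)^2$, almost every ray in the trapezoidal channel is trapped, and its wavenumber grows exponentially. If $\theta>\alpha$, the ray converges to a copy of the planar attractor in one cross-section. If $\theta<\alpha$, it converges to a point on the acute edge of the channel.*

PROOF. For $\theta<\alpha$, the acute vertex is the only absorbing vertex, and case 1 of Theorem 3.1 applies.

For almost every $(\alpha,\theta)$ with $\theta>\alpha$, the planar billiard has rational rotation number [LBC, Theorem 3.2], so $T$ has periodic points. The last assertion of Theorem 3.1 and Fubini's theorem put almost all these parameters in case 1. The attracting closed trajectory is unique by [LBC, Theorem 2.2]. Q.E.D.

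We end with some comments on the scope of these results.

1. In a triangle each involution fixes two vertices, so some vertex is absorbing [NT]. Almost every ray in a triangular channel is therefore trapped, at every non-critical frequency.

2. A tank $\Omega\times[0,L]$ with vertical end walls unfolds to the channel, since an end wall only reverses $v_y$. All the results apply to it, with trapping understood as convergence of $y$.

3. Case 2 shows that, in Theorem 2.1, "unbounded" cannot be replaced by "tending to infinity". In the trapezoid, case 2 occurs at the even-denominator resonances of [LBC, Proposition 3.1].

4. For non-convex cross-sections, Theorem 2.1 is unconditional, but Theorem 2.4 assumes hyperbolicity of the planar billiard. We have not determined how often that assumption holds.

5. We have not treated polyhedra without a direction of translation symmetry. The proof of Lemma 2.2 uses the conservation of $v_y$, and the analogue of Theorem 2.1 for general polyhedra remains open.

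## Appendix A: Absence of trapping in the minimal regime

We prove case 3 of Theorem 3.1. Since $\log T'$ has bounded variation, Denjoy's theory applies; see [H, Chap. VI] and [dMvS, Chap. I].

Let $m<m'$ be consecutive denominators of convergents of the rotation number. Let $d_m(p)$ be the length of the short arc from $p$ to $T^mp$. We use the following standard facts, in which the constants do not depend on $m$.

- The derivative $(T^m)'$ is bounded above and below. Hence $d_m$ is Lipschitz, and $d_m(T^{\pm1}p)$ and $d_m(T^{-m}p)$ are comparable to $d_m(p)$.
- Each $d_m$ is bounded away from zero, and $d_m\to0$ uniformly as $m\to\infty$.
- Let $J$ be the arc from $T^{-m}p$ to $T^mp$ that contains $p$. The arcs $T^iJ$, for $0\le i<m+m'$, cover $\partial\Omega$ with multiplicity at most $4$.

Suppose that some ray is trapped.

*Step 1: the series $\sum1/\kappa_n$ converges.* No vertex is absorbing. Unfold the corner at a vertex by the reflections (2.1). Each copy of the corner then contains, in its interior, one of the four half-lines parallel to $x=\pm z$. A segment crosses at most two of these half-lines, so at most three consecutive reflections can take place on the two sides of the corner.

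Any three consecutive chords therefore have total length bounded below. Since $t_n$ is comparable to the length of the $n$-th chord divided by $\kappa_n$, the series converges. Put
$$S_n=\sum_{i\ge n}\frac1{\kappa_i},\qquad \varepsilon_n=\frac{S_n}{\kappa_n}.$$
Both sequences tend to zero. Also $\varepsilon_n\ge\kappa_n^{-2}$, and $\varepsilon_{n+1}$ is comparable to $\varepsilon_n$.

For large $n$, the larger component of $v_n$ alternates between $v_+$ and $v_-$. Hence
$$p_{n+1}=\gamma_\pm(p_n)+O(\kappa_n^{-2}), \tag{A.1}$$
with alternating signs. Shifting the index if necessary, we have $p_{n+2}=Tp_n+O(\kappa_n^{-2})$ for large even $n$.

*Step 2: choice of scale.* Fix a small constant $c_0>0$, to be specified in Step 3. Given a large even $n_0$, take $m$ so large that $\varepsilon_{n_0}>c_0d_m(p_{n_0})$. Let $n$ be the first even index after $n_0$ with $\varepsilon_n\le c_0d_m(p_n)$. By the minimality of $n$,
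$$d_m(p_n)\lesssim d_m(p_{n-2})+\kappa_n^{-2}\lesssim\varepsilon_n/c_0 .$$
Let $J_0$ be the arc from $T^{-m}p_n$ to $T^mp_n$. Then $|J_0|$ is comparable to $\varepsilon_n/c_0$, and $p_n$ is at distance $\gtrsim|J_0|$ from both ends of $J_0$.

*Step 3: shadowing.* For $0\le i<2(m+m')$, let $J_i$ be the image of $J_0$ under $i$ alternating involutions, starting with $\gamma_+$. These arcs cover $\partial\Omega$ with bounded multiplicity. The maps $J_0\to J_i$ therefore have uniformly bounded distortion. We claim that, for all these $i$,
$$p_{n+i}\in J_i,\qquad \kappa_{n+i}\ \text{is comparable to}\ \kappa_n\frac{|J_0|}{|J_i|}. \tag{A.2}$$

Assume the inclusions up to the index $i$. By (2.1), $\log(\kappa_{n+i}/\kappa_n)$ is an alternating sum of the values of the step function $\log|\lambda_e|$ at the points $p_{n+1},\dots,p_{n+i}$. By bounded multiplicity, it differs by $O(1)$ from the same sum along any planar trajectory starting in $J_0$. Formula (3.1) now gives the estimate of $\kappa_{n+i}$ in (A.2), with constants independent of $c_0$.

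The error in (A.1) at step $n+i$, pulled back to $J_0$, is thus
$$\lesssim\kappa_{n+i}^{-2}\,\frac{|J_0|}{|J_i|}\lesssim\frac1{\kappa_n\kappa_{n+i}} .$$
The sum of these errors is $\lesssim\varepsilon_n\lesssim c_0|J_0|$. If $c_0$ is small enough, the pulled-back points stay at distance $\gtrsim|J_0|$ from the ends of $J_0$. In particular $p_{n+i+1}\in J_{i+1}$, and (A.2) follows by induction.

*Step 4: conclusion.* Since the arcs $J_i$ cover the boundary, (A.2) gives
$$S_n\ \gtrsim\ \sum_i\frac{|J_i|}{\kappa_n|J_0|}\ \gtrsim\ \frac1{\kappa_n|J_0|}\ \gtrsim\ \frac{c_0}{S_n}.$$
So $S_n^2\gtrsim c_0$ for arbitrarily large $n$, which contradicts $S_n\to0$. Q.E.D.

## References

[CL] Y. Colin de Verdière, Z. Li, *Internal waves in 2D domains with ergodic classical dynamics*, arXiv:2306.13834.

[dMvS] W. de Melo, S. van Strien, *One-dimensional dynamics*, Springer, 1993.

[DM] S. Drijfhout, L. R. M. Maas, *Impact of channel geometry and rotation on the trapping of internal tides*, J. Phys. Oceanogr. **37** (2007).

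[DWZ] S. Dyatlov, J. Wang, M. Zworski, *Mathematics of internal waves in a 2D aquarium*, arXiv:2112.10191.

[F] G. Forni, *Solutions of the cohomological equation for area-preserving flows on compact surfaces of higher genus*, Ann. of Math. **146** (1997).

[GK] V. Guillemin, D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology **19** (1980).

[H] M. Herman, *Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations*, Publ. Math. IHÉS **49** (1979).

[KMS] S. Kerckhoff, H. Masur, J. Smillie, *Ergodicity of billiard flows and quadratic differentials*, Ann. of Math. **124** (1986).

[KT] B. Khesin, S. Tabachnikov, *Pseudo-Riemannian geodesics and billiards*, Adv. Math. **221** (2009).

[LBC] M. Lenci, C. Bonanno, G. Cristadoro, *Internal-wave billiards in trapezoids and similar tables*, arXiv:2102.01654.

[M] L. R. M. Maas, *Wave attractors: linear yet nonlinear*, Int. J. Bifurcation Chaos **15** (2005).

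[Ma] R. Mañé, *Quasi-Anosov diffeomorphisms and hyperbolic manifolds*, Trans. Amer. Math. Soc. **229** (1977).

[MBSL] L. R. M. Maas, D. Benielli, J. Sommeria, F.-P. A. Lam, *Observation of an internal wave attractor in a confined, stably stratified fluid*, Nature **388** (1997).

[ML] L. R. M. Maas, F.-P. A. Lam, *Geometric focusing of internal waves*, J. Fluid Mech. **300** (1995).

[MM] A. M. M. Manders, L. R. M. Maas, *On the three-dimensional structure of the inertial wave field in a rectangular basin with one sloping boundary*, Fluid Dyn. Res. **35** (2004).

[NT] A. Nogueira, S. Troubetzkoy, *Chess billiards*, arXiv:2007.14773.

[O] OpenAI, preprint on the ergodicity of triangular billiards with an irrational angle, 2026 (cited from memory; not used in the proofs).

[PEMSD] G. Pillet, E. V. Ermanyuk, L. R. M. Maas, I. N. Sibgatullin, T. Dauxois, *Internal wave attractors in three-dimensional geometries: trapping by oblique reflection*, J. Fluid Mech. **845** (2018).

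[PMD] G. Pillet, L. R. M. Maas, T. Dauxois, *Internal wave attractors in 3D geometries: a dynamical systems approach*, Eur. J. Mech. B Fluids **77** (2019).
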